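\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of Owen's Formula for Geodesics in Tree Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Owen showed that the shortest path through a prescribed sequence of orthants of phylogenetic tree space can be found in linear time, by combining consecutive ratios of edge lengths until they are in ascending order. We give a short, self-contained proof of this theorem. The candidate path is the positive part of a straight line, and the inner product with the direction of that line shows that every other path is longer. The one inequality this requires is preserved whenever two ratios are combined. The same argument applies to the whole tree space, where it yields Owen's recursion for geodesics without using non-positive curvature.
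\end{abstract}

\section{Introduction}

Different data, or different methods, often produce different evolutionary trees for the same species. Billera, Holmes, and Vogtmann \cite{BHV} made it possible to compare such trees geometrically, by gluing together one Euclidean orthant for each tree topology. The distance between two trees is the length of the shortest path joining them in the resulting space.

The basic tool for computing this distance is a theorem of Owen \cite[Theorems 4.10 and 4.11]{Owen}, which finds the shortest path through a given sequence of orthants, or \emph{path space}. Each passage from one orthant to the next has an associated ratio. Consecutive ratios that are out of order are combined, and the path is read off from the ratios that remain. This theorem underlies the polynomial time algorithm of Owen and Provan \cite{OP} and its extension to orthant spaces \cite{MOP}.

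Owen's proof establishes local properties of a shortest path, locates its first bend by a case analysis, and then passes to a space of lower dimension. The simplest earlier proof known to us is due to Hirai \cite{Hirai}, and we follow his account of it in \cite[Section 2.2]{Hirai}. It has two parts. When the ratios are already ascending, he embeds the path space in a product and obtains a sharp lower bound from a length inequality for products. When they are not, this bound need not be attained. A second argument, a simplification of Owen's that he gives in an appendix, then shows that the shortest path lies in a smaller path space. Related criteria for cubical complexes, based on local conditions at the bends of a path, appear in \cite{AOS,HHP}.

Our contribution is a single lower bound that is sharp for every ratio sequence, so that the second argument is not needed. We write down the answer and verify it with one linear function. We do not assume that a shortest path exists, examine where it bends, or reduce the dimension, and uniqueness comes from the same inequality as minimality. The only outside fact used is that a Lipschitz function is the integral of its almost everywhere defined derivative.

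Several ingredients are borrowed. The algorithm and the formula for the path come from \cite{Owen} and \cite[Theorem 2.4]{OP}. Proving minimality by integrating a closed form of bounded norm is the method of calibrations \cite{HL}. Owen's procedure is an instance of the pool-adjacent-violators algorithm \cite{Ayer}, and we use the familiar invariant of that algorithm. Our inequality \eqref{eq:rigid}, when applied to all of tree space, is a rearrangement of condition (P3) of \cite{OP}. What we add is the calibration itself, and the observation that the pooling invariant is just what it needs.

Section 2 fixes notation. Section 3 defines path spaces and rederives Owen's description of the maximal ones (Proposition~\ref{prop:chains}). Section 4, which uses only Definition~\ref{def:ps} from that section, proves the main theorem (Theorems~\ref{thm:main} and~\ref{thm:time}). Section 5 deduces the recursion behind Owen's algorithms (Theorem~\ref{thm:rec}). Statements in \cite{Owen} and \cite{Hirai} are numbered as in the arXiv versions.

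\section{Trees, Orthants, and Distance}

Let $N$ be a finite set. For $z\in\R^N$ and $Z\subseteq N$, let $z_Z$ be the vector that agrees with $z$ on $Z$ and is zero elsewhere. Let $z^+$ be the coordinatewise maximum of $z$ and $0$. The \emph{orthant} on $Z$ is $\Or(Z)=\{z\in\R_+^N:\supp z\subseteq Z\}$.

\subsection{Tree Space}
A \emph{split} is a partition of $\{0,\dots,n\}$ into two blocks of size at least two. Two splits are \emph{compatible} if a block of one is disjoint from a block of the other. Taking $N$ to be the set of splits, the \emph{tree space} $\T_n$ is the union of the orthants $\Or(Z)$ over all pairwise compatible sets $Z$. A point of $\T_n$ is a \emph{tree}. Its support is its set of interior edges, and its coordinates are their lengths. To \emph{contract} an edge is to set its length to zero.

\subsection{Shortest Paths}
The length of a path in a subset of $\R^N$ is its Euclidean arc length. We parametrize a path of finite length $L$ on $[0,1]$ with constant speed, so that it is Lipschitz and its derivative has norm $L$ almost everywhere. Uniqueness of paths refers to this parametrization. A shortest path in $\T_n$ is a \emph{geodesic}. As in \cite{Owen}, the problem is to find the geodesic between two trees $x$ and $y$ whose split sets $\Sigma_1=\supp x$ and $\Sigma_2=\supp y$ are disjoint.

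\section{Path Spaces and Their Combinatorics}

\begin{defn}\label{def:ps}
Let $A_1,\dots,A_k,B_1,\dots,B_k$ be pairwise disjoint, possibly empty, subsets of a finite set $N$. The \emph{path space} with \emph{steps} $(A_i,B_i)$ is $S=\Or_0\cup\dots\cup\Or_k$, where
\[
\Or_i=\Or(B_1\cup\dots\cup B_i\cup A_{i+1}\cup\dots\cup A_k).
\]
It runs \emph{from $x$ to $y$} if $x\in\Or_0$ and $y\in\Or_k$. For trees $x$ and $y$, it is a \emph{tree path space} if the $A_i$ partition $\Sigma_1$, the $B_i$ partition $\Sigma_2$, and $B_i$ is compatible with $A_l$ whenever $i<l$. The last condition says that $S\subseteq\T_n$.
\end{defn}

Owen requires all $A_i$ and $B_i$ to be nonempty. This is appropriate under the following condition, which holds for binary trees:
\begin{equation}\tag{H}
\text{each split of either tree is incompatible with some split of the other.}
\end{equation}
Allowing empty sets lets us do without (H), except where we mention it.

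For $F\subseteq\Sigma_2$, let $C_1(F)$ consist of the splits in $\Sigma_1$ that are compatible with all of $F$. Define $C_2(E)\subseteq\Sigma_2$ for $E\subseteq\Sigma_1$ in the same way. These maps form a Galois connection: they reverse inclusion, $F\subseteq C_2C_1(F)$, and $C_1C_2C_1=C_1$. The sets $L$ with $L=C_2C_1(L)$ are \emph{closed}, and under inclusion they form Owen's \emph{path poset}. If (H) holds, each chain $\varnothing=L_0\subsetneq\dots\subsetneq L_k=\Sigma_2$ of closed sets gives a tree path space with orthants $\Or(C_1(L_i)\cup L_i)$.

\begin{prop}[{\cite[Theorem 3.7]{Owen}}]\label{prop:chains}
Under {\rm (H)}, this construction is a bijection from the maximal chains of the path poset to the tree path spaces that are maximal under inclusion.
\end{prop}
\begin{proof}
A tree path space with orthants $\Or(E_i\cup F_i)$, where $E_i\subseteq\Sigma_1$ and $F_i\subseteq\Sigma_2$, lies in the path space of the chain formed by the sets $L_i=C_2C_1(F_i)$. Indeed, $F_i\subseteq L_i$ and $E_i\subseteq C_1(F_i)=C_1(L_i)$. For closed $L$, the set $C_1(L)\cup L$ is a maximal compatible subset of $\Sigma_1\cup\Sigma_2$. Also, an orthant contained in a union of orthants lies in one of them, as a point of full support shows. So the path space of one chain lies in that of another exactly when the first chain is contained in the second.
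\end{proof}

\section{Shortest Paths in Path Spaces}

We first give a test for a path to be shortest, and then show that the output of Owen's procedure passes it. Throughout this section $N$ is any finite set, and we read $0/0$ as $0$ in displayed formulas and in the definition of $g$ below.

\subsection{A Linear Certificate}

\begin{lem}\label{lem:cal}
Let $X\subseteq\R^N_+$ and $p,g\in\R^N$. Suppose that the path $\gamma(t)=(p+tg)^+$, $0\le t\le1$, lies in $X$ and has constant speed $D$. If $\norm{g_{\supp z}}\le D$ for all $z\in X$, then $\gamma$ is the unique shortest path in $X$ between its endpoints.
\end{lem}
\begin{proof}
Let $\eta$ be a path in $X$ with the same endpoints and with length $L\le D$. Put $G(t)=g_{\supp\eta(t)}$. A non-negative function has derivative zero at any interior zero where it is differentiable, so $\ip{G}{\eta'}=\ip{g}{\eta'}$ almost everywhere. Since each $\gamma_e'$ is either $g_e$ or $0$,
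\[
\int_0^1\ip{G}{\eta'}=\ip{g}{\gamma(1)-\gamma(0)}=\int_0^1\norm{\gamma'}^2=D^2 .
\]
Therefore
\[
\int_0^1\norm{\eta'-G}^2\le L^2-2D^2+D^2\le0,
\]
and $\eta'=G$ almost everywhere. So each $\eta_e$ is monotone, with slope $g_e$ wherever it is positive. If $g_e\le0$, it falls from $\gamma_e(0)$ with this slope and stays at zero if it gets there, just as $\gamma_e$ does. If $g_e>0$, the same reasoning applies backwards from $t=1$. Thus $\eta=\gamma$.
\end{proof}

Now fix $x,y\in\R_+^N$. A step $(A,B)$ is \emph{null} if $x_A=y_B=0$. Otherwise its \emph{ratio} is $\norm{x_A}/\norm{y_B}\in[0,\infty]$. The step is \emph{rigid in $X$} if, for the support $Z$ of every point of $X$,
\begin{equation}\label{eq:rigid}
\frac{\norm{x_{A\cap Z}}^2}{\norm{x_A}^2}+\frac{\norm{y_{B\cap Z}}^2}{\norm{y_B}^2}\le1 .
\end{equation}
Each term is at most $1$, so \eqref{eq:rigid} holds whenever one of the terms is zero.

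\begin{lem}\label{lem:rigid}
Let $Q\subseteq X\subseteq\R_+^N$, where $Q$ is a path space from $x$ to $y$ with non-null steps $(A_j,B_j)$, $1\le j\le m$. Put $\alpha_j=\norm{x_{A_j}}$, $\beta_j=\norm{y_{B_j}}$, and $\delta_j=\alpha_j+\beta_j$. Suppose that the ratios are non-descending and every step is rigid in $X$. Then the unique shortest path from $x$ to $y$ in $X$ is
\begin{equation}\label{eq:path}
\gamma(t)=\sum_{j=1}^m\left((\alpha_j-t\delta_j)^+\,\frac{x_{A_j}}{\alpha_j}+(t\delta_j-\alpha_j)^+\,\frac{y_{B_j}}{\beta_j}\right).
\end{equation}
It lies in $Q$ and has length $D=\sqrt{\sum_j(\alpha_j+\beta_j)^2}$.
\end{lem}
\begin{proof}
The times $t_j=\alpha_j/\delta_j$ are non-descending. The $j$-th summand moves at speed $\delta_j$, from $x_{A_j}$ to $0$ before time $t_j$ and from $0$ to $y_{B_j}$ afterwards. So $\gamma$ runs from $x$ to $y$ within $Q$ at constant speed $D$. It is the positive part of a line with direction
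\[
g=\sum_j\delta_j\left(\frac{y_{B_j}}{\beta_j}-\frac{x_{A_j}}{\alpha_j}\right).
\]
Multiplying \eqref{eq:rigid} by $\delta_j^2$ and summing over $j$ gives $\norm{g_Z}^2\le D^2$ for the support $Z$ of any point of $X$. Lemma~\ref{lem:cal} now applies.
\end{proof}

\subsection{Combining Ratios}

Let $S$ be a path space from $x$ to $y$, and discard its null steps. If consecutive steps $(A,B)$ and $(A',B')$ have ratios $\rho\ge\rho'$, we may \emph{combine} them into the single step $(A\cup A',B\cup B')$. Discarding and combining steps produces a path space from $x$ to $y$ that is contained in $S$.

\begin{lem}\label{lem:pool}
Every step obtained by repeated combining is rigid in $S$.
\end{lem}
\begin{proof}
Such a step is the union of a run $M$ of consecutive non-null steps of $S$. For any run $I$, let $a_I$ and $b_I$ be the norms of $x$ and $y$ on its union, and let $\rho_I=a_I/b_I$. We claim that for every cut of $M$ into a nonempty initial part $I$ and a nonempty final part $J$,
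\begin{equation}\label{eq:inv}
\rho_I\ge\rho_M\ge\rho_J .
\end{equation}
Since squared norms add, $\rho_M$ lies strictly between $\rho_I$ and $\rho_J$ unless all three are equal. Hence either inequality in \eqref{eq:inv} implies the other. The claim is vacuous for a single step. If $M$ is formed by combining $M'$ with the next run $M''$, then $\rho_{M'}\ge\rho_M\ge\rho_{M''}$. Any cut of $M$ has $I\subseteq M'$ or $J\subseteq M''$. By induction, $\rho_I\ge\rho_{M'}\ge\rho_M$ in the first case, and $\rho_J\le\rho_{M''}\le\rho_M$ in the second. This proves the claim.

Now take a point in the orthant $\Or_i$ of $S$. Let $I$ consist of the steps of $M$ with index at most $i$, and let $J$ be the rest. We may assume that both terms of \eqref{eq:rigid} are nonzero, so $I$ and $J$ are nonempty and $a_M,b_M>0$. By \eqref{eq:inv} we have $b_I/b_M\le a_I/a_M$, so the left side of \eqref{eq:rigid} is at most
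\[
\frac{a_J^2}{a_M^2}+\frac{b_I^2}{b_M^2}\le\frac{a_J^2+a_I^2}{a_M^2}=1. \qedhere
\]
\end{proof}

Owen states her theorem for the region $V(\R^k)=V_0\cup\dots\cup V_k$, where $V_i$ is the set of points of $\R^k$ whose first $i$ coordinates are $\le0$ and whose other coordinates are $\ge0$. This region is itself a path space. The map $z\mapsto(z^+,(-z)^+)$ identifies it with the path space in $\R_+^{2k}$ whose $i$-th step is $(\{i\},\{k+i\})$. The map preserves lengths of paths, because at almost every time at most one of $z_i^+$ and $(-z_i)^+$ has a nonzero derivative.

\begin{thm}[{\cite[Theorem 4.10]{Owen}}]\label{thm:main}
Let $S$ be a path space from $x$ to $y$. Discard its null steps, and combine steps in any order until the ratios $\alpha_1/\beta_1,\dots,\alpha_m/\beta_m$ are non-descending. Then \eqref{eq:path} is the unique shortest path from $x$ to $y$ in $S$, and its length is
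\[
D=\sqrt{\textstyle\sum_{j=1}^m(\alpha_j+\beta_j)^2}.
\]
In particular, let $a,b\in\R_+^k$, and apply this procedure to the ratios $a_1/b_1,\dots,a_k/b_k$. There is a unique shortest path from $a$ to $-b$ in $V(\R^k)$, and it has length $D$. The same is true from $(\alpha_1,\dots,\alpha_m)$ to $-(\beta_1,\dots,\beta_m)$ in $V(\R^m)$, where the path is a line segment.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:pool}, Lemma~\ref{lem:rigid} applies with $X=S$. The statements about $V(\R^k)$ and $V(\R^m)$ are special cases. In the latter no combining is needed, and \eqref{eq:path} has coordinates $\alpha_j-t\delta_j$.
\end{proof}

For example, let $a=(4,3)$ and $b=(3,4)$. The two ratios combine to $5/5$, so $D=10$ and $g=(-8,-6,6,8)$. On the quadrants $V_0,V_1,V_2$, the restrictions of $g$ have norms $10,\ 6\sqrt2,\ 10$. None exceeds $10$, so the path through the origin is shortest. The product bound for the original two steps gives only $7\sqrt2$.

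\begin{rem}
Two other forms of the result in \cite{Owen} follow at once.

First, let $S$ be a tree path space whose sets $A_i$ and $B_i$ are nonempty. Each point of \eqref{eq:path} is a multiple of $x_{A_i}$ on $A_i$, and a multiple of $y_{B_i}$ on $B_i$. The points of $S$ with this property form an isometric copy of $V(\R^k)$, with coordinates $\norm{z_{A_i}}-\norm{z_{B_i}}$. This is \cite[Theorem 4.4]{Owen}.

Second, the path from $a$ to $-b$ is also the unique shortest path in $\R^k$ that visits the walls $V_{i-1}\cap V_i$ in order. It visits the $i$-th wall at time $t_j$, where the $j$-th run contains $i$; a discarded index is assigned to a neighbouring run. Any other such path either is the polygon through its points of visit or is longer than that polygon, and the polygon lies in $V(\R^k)$ because each $V_i$ is convex.
\end{rem}

\subsection{The Linear Time Algorithm}

Owen's algorithm \textsc{PathSpaceGeo} can be run with a stack.

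\medskip\noindent
\emph{Input}: The pairs $(\norm{x_{A_i}}^2,\norm{y_{B_i}}^2)$ for the $k$ steps of $S$.\\
\emph{Output}: The pairs $(\alpha_j^2,\beta_j^2)$, with strictly ascending ratios, and the runs they come from.\\
\emph{Algorithm}: Push the nonzero pairs in order. After each push, while the top pair has ratio at most that of the pair below it, replace these two pairs by their sum.

\begin{thm}[{\cite[Theorem 4.11]{Owen}}]\label{thm:time}
This algorithm determines the shortest path in $S$, and its length, in $\Theta(k)$ arithmetic operations.
\end{thm}
\begin{proof}
After each round the ratios on the stack are strictly ascending, so Theorem~\ref{thm:main} applies to the output. There are at most $k$ pushes, and each replacement shortens the stack. Each push or replacement is followed by at most one comparison, and all $k$ pairs are read.
\end{proof}

For a tree path space, strictly ascending steps can be recovered from the path \eqref{eq:path}. The times $t_j$ are distinct, $A_j$ is the set of edges that shrink to zero at time $t_j$, and $B_j$ is the set of edges that start to grow then. The path space with these steps is called the \emph{carrier} of the path. The path meets the relative interior of each of its orthants.

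\section{The Recursion Behind the Algorithms}

Owen's algorithms for the whole of $\T_n$ build the geodesic from geodesics between smaller trees. The next theorem justifies this. Here $x$ and $y$ are again trees with disjoint split sets $\Sigma_1$ and $\Sigma_2$.

\begin{thm}[{\cite[Theorem 5.2]{Owen}}]\label{thm:rec}
The geodesic from $x$ to $y$ exists, is unique, and lies in a tree path space. Let $S$ be any tree path space containing it, with last step $(A,B)$. Let $x'$ and $y'$ be the trees obtained from $x$ and $y$ by contracting $A$ and $B$. Then the carrier of the geodesic from $x'$ to $y'$, followed by the step $(A,B)$, is a tree path space containing the geodesic from $x$ to $y$.
\end{thm}

The first sentence is due to Billera et al.\ \cite{BHV}. To prove the theorem, we construct the carrier greedily. Let $E\subseteq\Sigma_1$ and $F\subseteq\Sigma_2$ be the splits not yet used. A \emph{move} is a pair $(A',B')\ne(\varnothing,\varnothing)$ with $A'\subseteq E$ and $B'\subseteq F$, such that $B'$ is compatible with $E\setminus A'$. As long as any splits remain, $(E,F)$ is a move. Among the moves of least ratio, take one that is maximal under inclusion as the next step, and repeat. This rule is in the spirit of Fujishige's decomposition of polymatroids \cite{Fuj}, and it traces the convex polygon of \cite[Section 2.2]{Hirai}.

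\begin{lem}\label{lem:greedy}
There is a unique geodesic from $x$ to $y$, and every run of this construction produces the steps of its carrier.
\end{lem}
\begin{proof}
By the definition of a move, the chosen steps $(A_j,B_j)$ form a tree path space. The union of steps $j$ and $j+1$ was a move at stage $j$. If step $j+1$ had ratio at most that of step $j$, then so would this union, contradicting the choice of step $j$. So the ratios are strictly ascending.

Let $Z$ be a compatible set for which both terms of \eqref{eq:rigid} for $(A_j,B_j)$ are nonzero. Then $(A_j\setminus Z,\,B_j\cap Z)$ was a move at stage $j$, so its ratio is at least $\alpha_j/\beta_j$. This gives
\[
\frac{\norm{y_{B_j\cap Z}}^2}{\beta_j^2}\le\frac{\norm{x_{A_j\setminus Z}}^2}{\alpha_j^2}=1-\frac{\norm{x_{A_j\cap Z}}^2}{\alpha_j^2}.
\]
Thus every step is rigid in $\T_n$, and Lemma~\ref{lem:rigid} applies with $X=\T_n$.
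\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Lemma~\ref{lem:greedy} gives the first sentence, for $x',y'$ as well as for $x,y$. Since $S$ is a tree path space, $A$ is compatible with $\Sigma_2\setminus B$. So the steps described in the theorem form a tree path space $Q$.

Let $(A_j,B_j)$, $1\le j\le m$, be the greedy steps for $x$ and $y$. The geodesic is also the shortest path in $S$, so by Theorem~\ref{thm:main} its carrier is obtained by combining steps of $S$. Hence $A\subseteq A_m$ and $B\subseteq B_m$.

Now run the construction for $x'$ and $y'$. Suppose that $j<m$ and that the first $j-1$ choices agree with those for $x$ and $y$. Every move for $x',y'$ is then a move for $x,y$, because $A$ is compatible with $\Sigma_2\setminus B$. Moreover $(A_j,B_j)$ is a move for $x',y'$, so we may choose it again. Therefore $Q$ begins with the steps $(A_j,B_j)$ for $j<m$, and its remaining steps have union $(A_m,B_m)$. It follows that $Q$ contains the carrier of the geodesic from $x$ to $y$.
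\end{proof}

Suppose that (H) holds. Then no $A_j$ is empty, since otherwise $j=1$ and $B_1$ would be compatible with $\Sigma_1$. By symmetry no $B_j$ is empty. Taking $S$ to be the carrier gives $Q=S$, and this is Owen's statement with her convention of nonempty steps. Taking $S$ to be maximal instead, Proposition~\ref{prop:chains} shows that $(A,B)=(C_1(L),\Sigma_2\setminus L)$ for some $L$ covered by $\Sigma_2$ in the path poset. So it suffices to solve the smaller problem for each such $L$, append the last step, run \textsc{PathSpaceGeo}, and keep the shortest result. This is Owen's dynamic programming algorithm.

\section{Conclusion}

A path whose steps have non-descending ratios is the unique shortest path in any space that contains those steps' orthants and in which the steps are rigid. In a path space, such steps are produced by combining ratios, which proves Owen's theorem. In the whole of tree space, they are produced by repeatedly choosing a move of least ratio, which proves her recursion. In both cases a single linear function certifies the result.

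\end{document}
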